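\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\newtheorem{mcor}[mtheo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Merg}{\mathcal{M}_{\rm erg}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\SP}{\mathrm{SP}^1_{\rm shyp}(\Sigma_N\times\bS^1)}

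\begin{document}

\title[Nonhyperbolic measures from bounded Birkhoff sums]
{Nonhyperbolic ergodic measures\\ from bounded Birkhoff sums:\\
A short proof of the variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz, Gelfert, and Rams proved a variational principle at Lyapunov exponent
zero for a class of transitive skew products with $C^1$ circle fibers. It says
that ergodic measures with zero fiber exponent approximate the topological
entropy of the set of points with zero fiber exponent. We give a short proof,
directly from the axioms of the class. A feedback rule produces, in one step,
compact invariant sets of nearly optimal entropy on which the fiber derivatives
of all iterates stay bounded away from zero and infinity. The classical
variational principle then supplies the measures. The argument also gives their
entropy transfer estimate and their variational principle for elliptic
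$\mathrm{SL}(2,\bR)$ cocycles.
\end{abstract}

\maketitle

\section{Introduction}

The nonhyperbolic part of a system with a one-dimensional central direction can
be measured in two ways. One can take the topological entropy of the set of
points with zero central exponent, or the supremum of the entropies of ergodic
measures with zero central exponent. By a theorem of Bowen \cite{Bow73}, the
second number never exceeds the first. The opposite inequality requires a
construction. The level set is not compact, and an invariant measure with zero
mean exponent may well have only hyperbolic ergodic components.

For a large class of skew products, D\'iaz, Gelfert, and Rams \cite{DGR22} proved
that the two numbers agree. The purpose of this paper is to give an elementary
proof of their theorem.

\subsection{Skew products and cocycles}

Let $f_1,\ldots,f_N$, $N\ge2$, be $C^1$ diffeomorphisms of the circle $\bS^1$,
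let $\sigma$ be the shift on $\Sigma_N=\{1,\ldots,N\}^\bZ$, and put
\[
	F(\xi,x)\eqdef(\sigma(\xi),f_{\xi_0}(x)),
	\qquad
	\varphi(\xi,x)\eqdef\log\lvert f_{\xi_0}'(x)\rvert .
\]
Write $F^k(\xi,x)=(\sigma^k(\xi),f_\xi^k(x))$ for $k\in\bZ$. The \emph{level set}
of $\alpha\in\bR$ is
\[
	\cL(\alpha)\eqdef\Big\{(\xi,x)\colon
	\lim_{k\to\pm\infty}\frac1k\log\lvert(f_\xi^k)'(x)\rvert=\alpha\Big\}.
\]
The set of ergodic probability measures is $\Merg(F)$. Such a measure $\mu$ has
entropy $h(F,\mu)$ and \emph{exponent} $\chi(\mu)\eqdef\int\varphi\,d\mu$, and it
is \emph{nonhyperbolic} if $\chi(\mu)=0$. The class $\SP$ comes from
\cite{DGR17} and is defined in Section~\ref{ss:axioms}.

\begin{mtheo}[\cite{DGR22}]\label{t:main}
If $F\in\SP$, then
\[\begin{split}
	\htop(F,\cL(0))
	&=\sup\{h(F,\mu)\colon\mu\in\Merg(F),\ \chi(\mu)=0\}\\
	&=\lim_{\varepsilon\to0}\sup\{h(F,\mu)\colon\mu\in\Merg(F),\
		-\varepsilon<\chi(\mu)<0\}\\
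	&=\lim_{\varepsilon\to0}\sup\{h(F,\mu)\colon\mu\in\Merg(F),\
		0<\chi(\mu)<\varepsilon\}.
\end{split}\]
\end{mtheo}

Our proof gives a little more. The first supremum does not change if one only
admits measures on whose support $\log\lvert(f_\xi^k)'(x)\rvert$ is bounded,
uniformly in $k$.

Matrices provide the main examples. A tuple
$\bA=(A_1,\ldots,A_N)\in\mathrm{SL}(2,\bR)^N$ acts on the circle $\bP^1$ and so
defines a skew product $F_\bA$. For $\xi^+$ in the one-sided shift
$(\Sigma_N^+,\sigma^+)$ put
\[
	\lambda_1(\bA,\xi^+)\eqdef
	\lim_{k\to\infty}\frac1k\log\lVert A_{\xi_{k-1}}\cdots A_{\xi_0}\rVert
\]
when the limit exists. Let $\cL_\bA^+(0)$ be the set where it is zero, and let
$\lambda_1(\bA,\nu^+)$ be its almost sure value for an ergodic measure $\nu^+$.

\begin{mtheo}[\cite{DGR22}]\label{t:cocycle}
If $F_\bA\in\mathrm{SP}^1_{\rm shyp}(\Sigma_N\times\bP^1)$, then
\[
	0<\htop(\sigma^+,\cL_\bA^+(0))
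	=\sup\{h(\sigma^+,\nu^+)\colon\nu^+\in\Merg(\sigma^+),\
		\lambda_1(\bA,\nu^+)=0\}.
\]
\end{mtheo}

By \cite[Section 11]{DGR19}, the hypothesis holds on an open and dense subset
$\mathfrak E_{N,\rm shyp}$ of the elliptic tuples, those for which some product
has trace in $(-2,2)$. On that subset the entropy above is also less than
$\log N$. This is the earlier result \cite[Theorem B]{DGR19}, which we neither use
nor reprove.

\subsection{Nonhyperbolic measures: earlier constructions and the present one}

One line of work obtains nonhyperbolic measures as limits. It began with the
periodic approximations of Gorodetski, Ilyashenko, Kleptsyn, and Nalsky
\cite{GIKN05}. In \cite{DGR22} the periodic orbits are replaced by a cascade of
contracting horseshoes, each with about half the exponent of the preceding one.
Ergodicity of the limit is proved through suspension models and large deviations,
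and the comparison with $\cL(0)$ relies on the multifractal analysis of
\cite{DGR19}. Cascades are also the basis of the loosely Bernoulli measures of
\cite{DGR23}, and of the theorem of D\'iaz, Gelfert, Rams, and Zhang \cite{DGRZ}
for partially hyperbolic diffeomorphisms, where ergodicity comes from
Feldman--Katok convergence. These two papers contain further results that we do
not address.

A second line constructs a compact invariant set on which the exponent vanishes
uniformly, and applies the classical variational principle to it. Bochi, Bonatti,
and D\'iaz did this for iterated function systems \cite{BBD14} and, by control at
any scale, for diffeomorphisms \cite{BBD16}. Bochi and Rams \cite[Theorem 3]{BR16}
found subshifts of positive entropy on which the products of a typical elliptic
cocycle are bounded; see also the suggestion of Avila recorded in \cite{BBD14}.
These results give positive entropy, but do not compare it with the entropy of
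$\cL(0)$.

We follow the second line and show that it reaches the optimal entropy. Take the
words $w$ of length $n$ along which the logarithm of the derivative, at some point
$x_w$, stays between $-\varepsilon n$ and $\varepsilon n$. They are numerous
enough to account for the entropy of $\cL(0)$. We build orbits out of blocks
$uwv$, where
\begin{itemize}
\item $u$ brings the current point very close to $x_w$,
\item $w$ is chosen freely,
\item $v$ returns the Birkhoff sum of $\varphi$, counted from time zero, to a
fixed bounded interval.
\end{itemize}
Both $u$ and $v$ have length $O(\varepsilon n)$, so little entropy is lost. The
essential point is that $v$ may depend on the current point and on the sum
accumulated so far. A block only has to serve one orbit, and need not contract an
interval. We can therefore aim at exponent zero directly, and no limit measure has
to be shown ergodic.

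Two ideas are borrowed. Choosing the next map so as to undo the accumulated
growth, as in Lemma~\ref{l:feedback}, is the idea behind maneuverability in
\cite{BBD14} and the bounded products in \cite{BR16}. Joining many orbit pieces by
short transitions, and appending tails that change the exponent, is the skeleton
technique of \cite{DGR17,DGR19,DGR22}. No lemma from these papers is used. For
Theorem~\ref{t:main} we quote only Birkhoff's theorem and the classical facts
about entropy listed in Section~\ref{ss:entropy}.

\subsection{Organization}

Section~\ref{s:results} fixes the setting, states the key estimate
(Theorem~\ref{t:key}), and deduces the other results from it.
Section~\ref{s:steering} extracts two steering properties from the axioms.
Section~\ref{s:blocks} builds the blocks, and Section~\ref{s:proof} concatenates
them. The Appendix proves an approximation property that is needed only for the
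last sentence of Corollary~\ref{c:transfer}.

\section{Statement of results}\label{s:results}

\subsection{Axiomatic setup}\label{ss:axioms}

A \emph{word} is a finite, possibly empty, string $w=w_0\ldots w_{n-1}$ of symbols
from $\{1,\ldots,N\}$, and $\lvert w\rvert=n$ is its length. For a word or a
sequence $\xi$ we write $\xi|k\eqdef\xi_0\ldots\xi_{k-1}$. Put
\[
	f_w\eqdef f_{w_{n-1}}\circ\cdots\circ f_{w_0},
	\qquad
	\ell_w(x)\eqdef\log\lvert f_w'(x)\rvert,
	\qquad
	M\eqdef\max\lvert\varphi\rvert .
\]
Then $\ell_{uv}(x)=\ell_u(x)+\ell_v(f_u(x))$ and
$\lvert\ell_w\rvert\le M\lvert w\rvert$. Birkhoff sums under $F$ are denoted by
$S_k$, so that $S_k\varphi(\xi,x)=\ell_{\xi|k}(x)$. The circle has length one,
$\Sigma_N$ has the metric $e^{-\inf\{\lvert k\rvert\colon\xi_k\ne\eta_k\}}$, and
the product has the maximum metric. For $Z\subset\bS^1$ let
$\cO^+(Z)\eqdef\bigcup_wf_w(Z)$ and $\cO^-(Z)\eqdef\bigcup_wf_w^{-1}(Z)$.

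\begin{definition}
We write $F\in\SP$ if there are nontrivial closed intervals $J^+,J^-\subset\bS^1$
and positive constants $K_1,\ldots,K_5$ with the following properties.

\smallskip\noindent\textbf{T.} Some point $x$ has both $\cO^+(x)$ and $\cO^-(x)$
dense.

\smallskip\noindent\textbf{CEC$+$.} For each nontrivial interval $I$ that meets
$J^+$ and has $\lvert I\rvert<K_1$, there is a word $\eta$ with
$1\le\lvert\eta\rvert\le K_2\lvert\log\lvert I\rvert\rvert+K_3$ such that
$f_\eta(I)$ contains the $K_4$-neighborhood of $J^+$ and
$\ell_\eta\ge K_5\lvert\eta\rvert$ on $I$.

\smallskip\noindent\textbf{CEC$-$.} The same holds for the maps $f_i^{-1}$ and the
interval $J^-$.

\smallskip\noindent\textbf{Acc$\pm$.}
$\cO^+(\interior J^+)=\bS^1=\cO^-(\interior J^-)$.
\end{definition}

Read in forward time, CEC$-$ gives for each nontrivial interval $I$ that meets
$J^-$ and has $\lvert I\rvert<K_1$ a word $\eta$ such that
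\begin{equation}\label{e:cec}
	\lvert\eta\rvert\le K_2\lvert\log\lvert I\rvert\rvert+K_3,
	\qquad f_\eta(J^-)\subset I,
	\qquad \ell_\eta\le-K_5\lvert\eta\rvert\ \text{ on }J^-.
\end{equation}

\subsection{Entropy}\label{ss:entropy}

Let $g$ be a continuous map of a compact metric space, and let $\htop(g,Y)$ be
Bowen's entropy of a subset $Y$. We use four standard facts. The first three are
from \cite{Bow73}, where (E2) is immediate from the definition. The last is the
variational principle \cite[Corollary 8.6.1]{Wal82}.
\begin{itemize}
\item[(E1)] $\htop(g,\bigcup_{m\in\bN}Y_m)=\sup_m\htop(g,Y_m)$.
\item[(E2)] Suppose that for every $\delta>0$ and all large $n$, the set $Y$ is
covered by $r_n(\delta)$ sets whose images under $g^0,\ldots,g^{n-1}$ have
diameter at most $\delta$. Then
$\htop(g,Y)\le\sup_\delta\limsup_n\frac1n\log r_n(\delta)$.
\item[(E3)] If $\mu$ is invariant and $\mu(Y)=1$, then $h(g,\mu)\le\htop(g,Y)$.
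\item[(E4)] The topological entropy of $g$ is the supremum of the entropies of its
ergodic measures.
\end{itemize}

The next lemma is the familiar fact that circle fibers add no entropy.

\begin{lemma}[Counting words]\label{l:count}
Let $\cV_n$ be nonempty sets of words of length $n$. Suppose that every
$(\xi,x)\in Y$ satisfies $\xi|n\in\cV_n$ for all large $n$. Then
\[
	\htop(F,Y)\le\limsup_{n\to\infty}\frac1n\log\card\cV_n .
\]
The same holds for $\sigma^+$ and subsets of $\Sigma_N^+$.
\end{lemma}

\begin{proof}
By (E1) we may assume that $\xi|n\in\cV_n$ for all $n\ge m$, with $m$ independent
of the point. Fix $p\ge2$ equally spaced points of the circle. For $w\in\cV_n$,
their preimages under the maps $f_{w|k}$, $0\le k<n$, cut the circle into at most
$np$ arcs. Each of these maps sends each arc to an arc of length at most $1/p$.
Specifying $w$, an arc, and $p$ further symbols on either side of $w$, we cover
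$Y$ by at most $npN^{2p}\card\cV_n$ sets as in (E2), with $\delta=1/p$. For
$\sigma^+$, omit the arcs.
\end{proof}

\subsection{Key results}

All the entropies in Theorem~\ref{t:main} will be compared with one counting
function.

\begin{definition}[Slow words]
Let $\varepsilon>0$. A word $w$ of length $n$ is \emph{$\varepsilon$-slow} if
there is a point $x_w\in\bS^1$, called a \emph{witness}, such that
\[
	\lvert\ell_{w|k}(x_w)\rvert\le\varepsilon n
	\quad\text{for }k=0,\ldots,n.
\]
Let $\cW_n(\varepsilon)$ be the set of these words, and put
\[
	G(\varepsilon)\eqdef\limsup_{n\to\infty}\frac1n\log\card\cW_n(\varepsilon).
\]
\end{definition}

For $F\in\SP$, Lemma~\ref{l:feedback} with $\theta=0$ shows that
$\cW_n(\varepsilon)$ is nonempty for large $n$. So $G$ is a nondecreasing function
with values in $[0,\log N]$. Let $G_0\eqdef\lim_{\varepsilon\to0}G(\varepsilon)$.

If $(\xi,x)\in\cL(\alpha)$ and $\lvert\alpha\rvert<\varepsilon$, then $\xi|n$ is
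$\varepsilon$-slow with witness $x$ for all large $n$. By Birkhoff's theorem for
$F$ and $F^{-1}$, an ergodic measure with exponent $\alpha$ gives full measure to
$\cL(\alpha)$. Hence (E3) and Lemma~\ref{l:count} yield
\begin{equation}\label{e:upper}
	h(F,\mu)\le\htop(F,\cL(\alpha))\le G(\varepsilon)
	\quad\text{if }\mu\in\Merg(F),\ \chi(\mu)=\alpha,\
	\lvert\alpha\rvert<\varepsilon.
\end{equation}
The key result is an estimate in the other direction.

\begin{mtheo}[From slow words to ergodic measures]\label{t:key}
For every $F\in\SP$ there are $\beta_0,L>0$ with the following property. Let
$\varepsilon,\delta>0$ and $\lvert\beta\rvert\le\min\{\varepsilon,\beta_0\}$. Then
there is $\nu\in\Merg(F)$ with
\[
	\chi(\nu)=\beta
	\quad\text{and}\quad
	h(F,\nu)>\frac{G(\varepsilon)}{1+L\varepsilon}-\delta .
\]
Moreover, $S_k\varphi-k\beta$ is bounded on $\supp\nu$, uniformly in $k\ge0$.
\end{mtheo}

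\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\cH(\beta)\eqdef\sup\{h(F,\mu)\colon\mu\in\Merg(F),\ \chi(\mu)=\beta\}$. For
$\lvert\beta\rvert<\varepsilon\le\beta_0$, Theorem~\ref{t:key} and \eqref{e:upper}
give
\[
	\frac{G(\varepsilon)}{1+L\varepsilon}
	\le\cH(\beta)\le\htop(F,\cL(\beta))\le G(\varepsilon).
\]
Take $\beta=0$, or the supremum over $\beta\in(-\varepsilon,0)$, or the supremum
over $\beta\in(0,\varepsilon)$, and let $\varepsilon\to0$. All four quantities in
the theorem equal $G_0$.
\end{proof}

Every word is $M$-slow, so $G(M)=\log N$. Theorem~\ref{t:key} with $\varepsilon=M$
and $\beta=0$ therefore also gives
\begin{equation}\label{e:positive}
	G_0=\cH(0)\ge\frac{\log N}{1+LM}>0.
\end{equation}

\begin{mcor}[Transfer of entropy]\label{c:transfer}
Let $F\in\SP$ and $\delta>0$, and let $\mu\in\Merg(F)$ have exponent $\alpha$, of
any sign. Then there is $\nu\in\Merg(F)$ with
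\[
	\chi(\nu)=0
	\quad\text{and}\quad
	h(F,\nu)>\frac{h(F,\mu)}{1+L\lvert\alpha\rvert}-\delta .
\]
The measure $\nu$ is a weak$\ast$ limit of ergodic measures with negative
exponents.
\end{mcor}

\begin{proof}
By \eqref{e:upper}, $h(F,\mu)\le G(\varepsilon)$ for every
$\varepsilon>\lvert\alpha\rvert$. Apply Theorem~\ref{t:key} with $\beta=0$, with
$\delta/2$, and with $\varepsilon$ close to $\lvert\alpha\rvert$. The last
sentence is proved in the Appendix.
\end{proof}

Since $(1+L\lvert\alpha\rvert)^{-1}\ge e^{-L\lvert\alpha\rvert}$, this contains
the entropy transfer theorem of \cite[Section 2.2]{DGR22}, whose lower bound has
the form $e^{-L\lvert\alpha\rvert}(h(F,\mu)-\varepsilon_H)$.

\subsection{Consequences for elliptic cocycles}

\begin{proof}[Proof of Theorem \ref{t:cocycle}]
Let $A_w$ be the matrix product that induces $f_w$. For a unit vector $v$ we have
$\ell_w(v)=-2\log\lVert A_wv\rVert$. As $\lVert A_w^{-1}\rVert=\lVert A_w\rVert$,
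it follows that $\lvert\ell_w\rvert\le2\log\lVert A_w\rVert$. So if
$\xi^+\in\cL_\bA^+(0)$ and $\varepsilon>0$, then $\xi^+|n$ is $\varepsilon$-slow
for all large $n$. By Lemma~\ref{l:count}, $\htop(\sigma^+,\cL_\bA^+(0))\le G_0$.

Now let $\nu\in\Merg(F_\bA)$ have exponent zero, and let $\nu^+$ be its projection
to $\Sigma_N^+$, which is ergodic. If $\lambda_1(\bA,\nu^+)$ were positive,
Oseledets' theorem would give, for $\nu^+$-almost every $\xi^+$, the growth rate
$\pm\lambda_1(\bA,\nu^+)$ to every nonzero vector. This contradicts $\chi(\nu)=0$,
so $\lambda_1(\bA,\nu^+)=0$. The fibers of the projection have zero topological
entropy, by the covers in the proof of Lemma~\ref{l:count}. A factor map with this
property preserves the entropy of invariant measures \cite{LW77}, so
$h(\sigma^+,\nu^+)=h(F_\bA,\nu)$. With \eqref{e:positive} and (E3) we obtain
\[
	0<G_0
	\le\sup\{h(\sigma^+,\nu^+)\colon\nu^+\text{ ergodic},\
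		\lambda_1(\bA,\nu^+)=0\}
	\le\htop(\sigma^+,\cL_\bA^+(0))\le G_0. \qedhere
\]
\end{proof}

\section{Steering points and derivatives}\label{s:steering}

From now on $F\in\SP$. The axioms are used only in the two lemmas of this section.

\begin{lemma}[Reaching a target]\label{l:reach}
There is $R>0$ such that for all $x,y\in\bS^1$ and $t\ge1$ some word $u$ satisfies
\[
	\lvert u\rvert\le Rt
	\quad\text{and}\quad
	\lvert f_u(x)-y\rvert\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $U\eqdef\interior J^-$. The point in Axiom T lies in a forward image of $U$,
and its forward orbit meets $J^+$. So some forward image of $U$ meets $J^+$. This
image is open, hence by CEC$+$ a further image contains $J^+$. By Acc$+$, the open
sets $f_b(U)$ cover the circle, and by Acc$-$ so do the open sets $f_a^{-1}(U)$.
By compactness there is $m$ such that words of length at most $m$ suffice in both
covers.

Choose words $a,b$ of length at most $m$ with $f_a(x)\in U$ and
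$z\eqdef f_b^{-1}(y)\in U$. Let $I$ be an interval containing $z$, of length
$\min\{K_1/2,e^{-t-Mm}\}$, and take $\eta$ as in \eqref{e:cec}. Then
$f_{a\eta}(x)\in I$, so $u\eqdef a\eta b$ satisfies
$\lvert f_u(x)-y\rvert\le e^{Mm}\lvert I\rvert\le e^{-t}$. Finally,
\[
	\lvert u\rvert\le2m+K_2\big(t+Mm+\lvert\log(K_1/2)\rvert\big)+K_3,
\]
which is at most a constant times $t$.
\end{proof}

\begin{lemma}[Following a slope]\label{l:feedback}
There are $\kappa\in(0,1]$ and $D\ge1$ such that for all $x\in\bS^1$ and
$\lvert\theta\rvert\le\kappa$ some $\xi\in\Sigma_N^+$ satisfies
\[
	\lvert\ell_{\xi|k}(x)-k\theta\rvert\le D
	\quad\text{for every }k\ge0.
\]
\end{lemma}

\begin{proof}
We first show that every point $y$ admits words $c^+,c^-$ with
\begin{equation}\label{e:updown}
	\ell_{c^+}(y)>1
	\quad\text{and}\quad
	\ell_{c^-}(y)<-1.
\end{equation}
By Lemma~\ref{l:reach} there is a word $a$ with $f_a(y)\in J^+$. Apply CEC$+$ to a
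short interval $I$ containing $f_a(y)$. The resulting word $\eta$ is as long as we
wish, because $\lvert J^+\rvert\le e^{M\lvert\eta\rvert}\lvert I\rvert$. Thus
$\ell_{a\eta}(y)\ge-M\lvert a\rvert+K_5\lvert\eta\rvert>1$ when $I$ is short
enough. The word $c^-$ is found in the same way from $J^-$ and \eqref{e:cec}.

The inequalities \eqref{e:updown} are open in $y$. By compactness, the words
$c^\pm$ can always be chosen of length at most some fixed $m\in\bN$. They are
nonempty. Put $\kappa\eqdef1/m$ and $D\eqdef2(mM+1)$.

We build $\xi$ starting from the empty word. Suppose that a prefix $v$ has been
built, with error $E\eqdef\ell_v(x)-\lvert v\rvert\theta$. Append the word $c^+$
of the point $f_v(x)$ if $E\le0$, and its word $c^-$ if $E>0$. Since
$m\lvert\theta\rvert\le1$, the error increases in the first case and decreases in
the second, by at most $mM+1$. By induction, $\lvert E\rvert\le mM+1$ at the end
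of every step. Within a step the error moves by at most $mM+1$, so it never
exceeds $D$ in absolute value.
\end{proof}

\section{Blocks}\label{s:blocks}

We need one distortion estimate, of the usual $C^1$ kind.

\begin{lemma}[Distortion]\label{l:dist}
Let $\varepsilon>0$ and let $n$ be large. If $w\in\cW_n(\varepsilon)$ has witness
$x_w$ and $\lvert y-x_w\rvert\le e^{-3\varepsilon n}$, then for $k=0,\ldots,n$
\[
	\lvert\ell_{w|k}(y)\rvert\le2\varepsilon n
	\quad\text{and}\quad
	\lvert f_{w|k}(y)-f_{w|k}(x_w)\rvert\le e^{-\varepsilon n}.
\]
\end{lemma}

\begin{proof}
Let $n$ be so large that each $\log\lvert f_i'\rvert$ varies by at most
$\varepsilon$ on every arc of length $e^{-\varepsilon n}$. Let $I$ be a shortest
arc from $x_w$ to $y$. We claim that
$\lvert\ell_{w|k}-\ell_{w|k}(x_w)\rvert\le k\varepsilon$ on $I$ for all $k\le n$.
This is clear for $k=0$. If it holds for some $k\le n$, then
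$\lvert\ell_{w|k}\rvert\le2\varepsilon n$ on $I$, and hence
$\lvert f_{w|k}(I)\rvert\le e^{-\varepsilon n}$. These are the assertions of the
lemma for $k$. If $k<n$, the second one gives the claim for $k+1$.
\end{proof}

Define constants, depending only on $F$, by
\[
	\beta_0\eqdef\frac\kappa2,
	\qquad Q\eqdef4+3R(M+1),
	\qquad L\eqdef3R+\frac{2Q}{\kappa}.
\]
Fix $\varepsilon>0$ and $\lvert\beta\rvert\le\min\{\varepsilon,\beta_0\}$. Let $n$
be so large that Lemma~\ref{l:dist} applies and $\varepsilon n\ge D$. All blocks
will have the same length
\[
	\tau\eqdef n+\lceil L\varepsilon n\rceil .
\]
In the next lemma, $x$ is the current point and $s$ is the error accumulated so
far.

\begin{lemma}[One block]\label{l:block}
Let $x\in\bS^1$ and $\lvert s\rvert\le D$, and let $w\in\cW_n(\varepsilon)$ have
witness $x_w$. Then there is a word $b=uwv$ of length $\tau$ such that
\[
	\lvert f_u(x)-x_w\rvert\le e^{-3\varepsilon n}
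	\quad\text{and}\quad
	\lvert s+\ell_b(x)-\tau\beta\rvert\le D.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:reach} gives a word $u$ that satisfies the first inequality and has
$\lvert u\rvert\le3R\varepsilon n$. The error after $uw$ is
$E\eqdef s+\ell_{uw}(x)-\lvert uw\rvert\beta$. By Lemma~\ref{l:dist} and
$\lvert\beta\rvert\le\min\{\varepsilon,1\}$,
\[
	\lvert E\rvert
	\le D+(M+1)\lvert u\rvert+2\varepsilon n+\varepsilon n
	\le Q\varepsilon n .
\]
The remaining time is $t\eqdef\tau-\lvert uw\rvert\ge2Q\varepsilon n/\kappa$.
Hence the slope $\theta\eqdef\beta-E/t$ satisfies $\lvert\theta\rvert\le\kappa$.
Lemma~\ref{l:feedback} at the point $y\eqdef f_{uw}(x)$ gives a word $v$ of length
$t$ with $\lvert\ell_v(y)-t\theta\rvert\le D$. It remains to observe that
\[
	s+\ell_{uwv}(x)-\tau\beta=E+\ell_v(y)-t\beta=\ell_v(y)-t\theta. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:key}}\label{s:proof}

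Keep $\varepsilon,\beta,n,\tau$ as in Section~\ref{s:blocks}. Put
$C\eqdef2(D+(M+1)\tau)$ and
\[
	\Gamma\eqdef\big\{X\in\Sigma_N\times\bS^1\colon
	\lvert S_k\varphi(F^i(X))-k\beta\rvert\le C\text{ for all }i,k\ge0\big\}.
\]
This set is compact and $F(\Gamma)\subset\Gamma$. Every invariant measure $\nu$ on
$\Gamma$ has exponent $\beta$, since $\chi(\nu)=\frac1k\int S_k\varphi\,d\nu$ is
within $C/k$ of $\beta$ for every $k\ge1$. So it suffices to bound the entropy of
$F|_\Gamma$ from below.

Fix $x_0\in\bS^1$. Call a word $c$ of length $j\tau$ \emph{balanced} if
\[
	\lvert\ell_{c|i\tau}(x_0)-i\tau\beta\rvert\le D
	\quad\text{for }i=0,\ldots,j.
\]
The empty word is balanced. Given a balanced word $c$, apply Lemma~\ref{l:block}
with $x=f_c(x_0)$ and $s=\ell_c(x_0)-\lvert c\rvert\beta$. For each
$w\in\cW_n(\varepsilon)$ we get a block $b$, containing $w$ as a subword, such
that $cb$ is balanced. A block has at most $\tau$ subwords of length $n$. Hence at
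least
\[
	q\eqdef\frac{\card\cW_n(\varepsilon)}{\tau}>0
\]
distinct blocks arise. By induction there are at least $q^j$ balanced words of
length $j\tau$, and each can be prolonged by blocks forever.

Let $\xi\in\Sigma_N$ have such a prolongation as its future, and any past. The
point $X=(\xi,x_0)$ satisfies $\lvert S_k\varphi(X)-k\beta\rvert\le D$ when $k$ is
a multiple of $\tau$. Therefore $\lvert S_k\varphi(X)-k\beta\rvert\le C/2$ for all
$k\ge0$. Taking differences, we see that $X\in\Gamma$. Points that start with
different words of length $j\tau$ are $(j\tau,\frac12)$-separated. Thus
\[
	\htop(F|_\Gamma)\ge\frac{\log q}{\tau}
	=\frac{\log\card\cW_n(\varepsilon)-\log\tau}{n+\lceil L\varepsilon n\rceil}.
\]
The upper limit of the right-hand side as $n\to\infty$ is
$G(\varepsilon)/(1+L\varepsilon)$. Choose $n$ for which the right-hand side
exceeds $G(\varepsilon)/(1+L\varepsilon)-\delta$. By (E4) applied to $F|_\Gamma$,
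some ergodic measure $\nu$ on $\Gamma$ has entropy larger than this number. Its
exponent is $\beta$, and $\lvert S_k\varphi-k\beta\rvert\le C$ on
$\supp\nu\subset\Gamma$. \qed

\section*{Appendix: Approximation by hyperbolic measures}

We show that every $\nu\in\Merg(F)$ with $\chi(\nu)=0$ is a weak$\ast$ limit of
ergodic measures with negative exponents. This was first proved in \cite{DGR17}.
It also follows from the construction above, run with a single slow word.

Fix continuous functions $\phi_1,\ldots,\phi_r$ bounded by $1$ in absolute value,
a number $\varepsilon\in(0,\beta_0]$, and a $\nu$-generic point $X=(\xi,x)$. For
large $n$, the word $w=\xi|n$ is $\varepsilon$-slow with witness $x$. Construct a
point $Y\in\Gamma$ as in Section~\ref{s:proof}, with $\beta=-\varepsilon$, using
this word and this witness in every block.

In any block, compare the $n$ iterates of $Y$ that read $w$ with the first $n$
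iterates of $X$. By Lemmas~\ref{l:dist} and~\ref{l:block}, their fiber coordinates
differ by at most $e^{-\varepsilon n}$. With at most $2\lceil\sqrt n\rceil$
exceptions, their base coordinates differ by at most $e^{-\sqrt n}$. So if $n$ is
large, then in every block the average of $\phi_j$ over these $n$ iterates is
within $\varepsilon$ of $\int\phi_j\,d\nu$. The other iterates make up a fraction
at most $(L+1)\varepsilon$ of the block. Hence
\[
	\Big\lvert\frac1\tau S_\tau\phi_j-\int\phi_j\,d\nu\Big\rvert
	\le(2L+3)\varepsilon,
	\qquad j=1,\ldots,r,
\]
on $\{F^{i\tau}(Y)\colon i\ge0\}$, and so on its closure. Take an $F^\tau$-ergodic
measure $\rho$ on this closure. The measure
$\nu'\eqdef\frac1\tau\sum_{k=0}^{\tau-1}(F^k)_\ast\rho$ is $F$-ergodic and is
carried by $\Gamma$, so $\chi(\nu')=-\varepsilon$. It satisfies
$\lvert\int\phi_j\,d\nu'-\int\phi_j\,d\nu\rvert\le(2L+3)\varepsilon$ for all $j$.
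As the functions and $\varepsilon$ were arbitrary, this proves the claim. \qed

\end{document}
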